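\documentclass[runningheads]{llncs}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\qedwhite}{\hfill \ensuremath{\Box}}
\newcommand{\bx}{\operatorname{box}}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\tl}{\operatorname{tl}}

\begin{document}
\title{Tight Bounds for Coloring Delaunay-Edges\\ and Delaunay-Hyperedges of Rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Tight Bounds for Coloring Delaunay-Edges of Rectangles}
\institute{}
\maketitle

\begin{abstract}
A $t$-Delaunay-hyperedge of a planar point set is a set of $t$ of its points that can be cut out by an axis-parallel rectangle. For $t=2$ it is called a Delaunay-edge. We wish to color these sets so that every rectangle with at least $m$ points contains two of different colors. Ackerman, Keszegh and P\'alv\"olgyi colored the Delaunay-edges of $n$ points in this way with $O(\log n)$ colors. They asked whether a constant number of colors is enough when $m$ is a large constant.

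We show that it is not, and determine the order of the number of colors for all fixed $m>t\ge 2$. For Delaunay-edges, $\Theta(\sqrt{\log\log n})$ colors are always sufficient and sometimes necessary. For $t\ge 3$ the answer is $\Theta(\log^{(t)} n)$, the $t$ times iterated logarithm. In particular, the Delaunay-hyperedges of rectangles satisfy a Ramsey theorem for every $t$, which disproves a conjecture of the same authors.
\end{abstract}

\section{Introduction}

Ramsey's Theorem says that whenever the $t$-subsets of a large enough set are colored with $k$ colors, there are $m$ elements all of whose $t$-subsets have the same color. Suppose now that the elements are points in the plane, and that the $m$ points are required to be cut out by an axis-parallel rectangle.\footnote{Throughout the paper, rectangles are closed and axis-parallel, logarithms are binary, and $[n]=\{1,\dots,n\}$.} Is there still a point set for which a monochromatic $m$-subset cannot be avoided?

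For $t=1$ there is, by a theorem of Chen, Pach, Szegedy and Tardos~\cite{CPST}. For $t\ge 2$ and large $m$ there is not: Ackerman, Keszegh and P\'alv\"olgyi~\cite{AKP} showed that the $t$-subsets of any point set can be $k$-colored so that all $k$ colors appear in each rectangle with sufficiently many points. Their coloring makes use of pairs whose bounding rectangle contains further points. They therefore also proposed the variant in which the colored $t$-subsets obey the same geometric restriction as the $m$-subsets.

Let $S$ be a finite planar point set. A \emph{$t$-Delaunay-hyperedge} of $S$ is a $t$-element set of the form $S\cap R$, where $R$ is a rectangle. The $2$-Delaunay-hyperedges are called \emph{Delaunay-edges}, and they form the \emph{Delaunay-graph} of $S$. Unless stated otherwise, point sets are in general position, that is, no two points lie on a horizontal or a vertical line.

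\begin{definition}
For $m>t\ge 1$, let $\chi_{t,m}(n)$ be the least $k$ with the following property: the $t$-Delaunay-hyperedges of any set of at most $n$ points can be $k$-colored so that each rectangle with at least $m$ of the points contains two $t$-Delaunay-hyperedges of different colors.
\end{definition}

It was proved in~\cite{AKP} that $\chi_{2,3}(n)=O(\log n)$. The main problem left open there is whether $\chi_{2,m}(n)$ is bounded for some $m$. Our main result answers this in the negative and gives the exact order of growth.

\begin{theorem}\label{thm:edges}
For every fixed $m\ge 3$ we have $\chi_{2,m}(n)=\Theta(\sqrt{\log\log n})$.
\end{theorem}

The lower bound is a consequence of the following Ramsey-type statement.

\begin{theorem}\label{thm:ramsey}
For all integers $k\ge 1$ and $m\ge 3$ there is a set of at most $2^{2^{O(k^2m\log m)}}$ points with the following property: for every $k$-coloring of its Delaunay-edges there is a rectangle that contains exactly $m$ points, such that these points form an increasing sequence and the $m-1$ Delaunay-edges among them have the same color.
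\end{theorem}

In the language of posets, there are two-dimensional posets in which every $k$-coloring of the cover relations leaves a monochromatic \emph{interval} that is a chain of $m$ elements.

\medskip
The problem for larger hyperedges has a complete solution as well. We write $\log^{(t)}n$ for the $t$ times iterated logarithm.

\begin{theorem}\label{thm:hyper}
For all fixed $m>t\ge 3$ we have $\chi_{t,m}(n)=\Theta(\log^{(t)}n)$.
\end{theorem}

The coloring theorem of~\cite{AKP} for all $t$-subsets holds more generally for \emph{$\mathcal H$-regions}, the intersections of translates of halfspaces from a fixed finite family $\mathcal H$. It was conjectured there that it remains true for $t$-Delaunay-hyperedges, which are defined for any family of regions as above. Rectangles are $\mathcal H$-regions for a family of four halfplanes. Thus the conjecture fails for every $t\ge 2$, even if each region has to contain only two of the $k$ colors.

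Our lower bounds also apply to the homothets of a tetrahedron, since the sections of the homothets of $\{|x|\le 1+z,\ |y|\le 1-z\}$ with the plane $z=0$ are precisely the (possibly degenerate) rectangles. In contrast, four colors are enough for the Delaunay-edges defined by the homothets of a planar convex set~\cite{AKP}.

\medskip
Let us indicate where the square root comes from. Two consecutive edges of the Delaunay-graph need not span a rectangle with only three points, so a Delaunay-graph of large chromatic number is not enough for Theorem~\ref{thm:ramsey}. We superimpose $\Theta(k)$ graphs, each of fractional chromatic number at least $2^{\Theta(k)}$, in such a way that a path that uses them in the right order is always cut out by a rectangle. Each of these graphs multiplies $\log n$ by $2^{\Theta(k)}$, which gives $\log\log n=\Theta(k^2)$. For the upper bound we arrange the $\log n$ possible scales of an edge in a tree of depth $\Theta(k)$ and degree $2^{\Theta(k)}$, and choose random sets of colors along this tree. The independence needed to analyze this process comes from a decomposition of the Delaunay-graph into digraphs with unique directed paths.

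\paragraph{Organization.}
Section~\ref{sec:edges} deals with Delaunay-edges. Theorem~\ref{thm:ramsey} is proved in Section~\ref{sec:lower}. In Section~\ref{sec:abstract} we prove a coloring lemma for abstract digraphs, and in Section~\ref{sec:upper} we use it to complete the proof of Theorem~\ref{thm:edges}. Theorem~\ref{thm:hyper} is proved in Section~\ref{sec:hyper}.

\subsection{Related work}

Most of the literature concerns the coloring of points, that is, the case $t=1$; see the survey~\cite{survey}. The quantity $\chi_{1,2}(n)$ is the largest chromatic number of a Delaunay-graph. It is unbounded by a construction of K\v r\'\i\v z and Ne\v set\v ril~\cite{KN}. Recently Tomon~\cite{Tomon} proved that $\chi_{1,2}(n)\ge 2^{\Omega(\sqrt{\log n})}$, and Keller~\cite{Keller} proved that $\chi_{1,2}(n)\le 2^{O(\log n/\log\log n)}$. Ackerman and Pinchasi~\cite{AP} showed that $\chi_{1,3}(n)=O(\log n)$. The unboundedness of $\chi_{1,m}(n)$ for all $m$ was obtained in~\cite{CPST} with random points, and by Dam\'asdi~\cite{Damasdi} with an explicit construction.

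Colorings of \emph{all} the $t$-subsets were studied after~\cite{AKP} by Biniaz et al.~\cite{Biniaz} and by Smorodinsky~\cite{Smorodinsky}, for disks, pseudo-disks and hypergraphs of bounded VC-dimension. For the Delaunay-edges of rectangles, Keller's theorem and Lemma~\ref{lem:arc}(a) below improve the bound of~\cite{AKP} to $O(\log n/\log\log n)$. A five-point example in~\cite{AKP} shows that two colors do not suffice for $m=3$. We are not aware of any earlier lower bound that tends to infinity, for any $t\ge 2$.

Our proofs are self-contained, but several of their ingredients have a history. Passing between edge colorings and vertex colorings of digraphs is classical~\cite{HE,PR}. Ordering the two coordinates lexicographically in opposite directions is a standard device for rectangles; see, e.g.,~\cite{CPST,Tomon}. Our probes reserve room for future neighbors, like those of Pawlik et al.~\cite{Pawlik}, and our layered graph is modeled on that of Zykov~\cite{Zykov}. Greedy colorings of digraphs with unique directed paths were analyzed by Pach and Tomon~\cite{PT}. The Fibonacci recursion in Section~\ref{sec:abstract} resembles one from balanced allocations~\cite{Vocking}.

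\section{Coloring Delaunay-edges}\label{sec:edges}

We denote the coordinates of a point $p$ by $x(p)$ and $y(p)$, and the smallest rectangle containing $p$ and $q$ by $\bx(p,q)$. We write $p\prec q$ if $x(p)<x(q)$ and $y(p)<y(q)$.

\begin{definition}
A \emph{Delaunay-chain} of $S$ is a sequence $p_1\prec\dots\prec p_j$ such that $\bx(p_1,p_j)\cap S=\{p_1,\dots,p_j\}$.
\end{definition}

The Delaunay-hyperedges contained in a Delaunay-chain are exactly the sets of consecutive points of the chain.

Two edges $e,f$ of a digraph are \emph{consecutive} (in this order) if the head of $e$ is the tail of $f$. We will use the following well-known facts~\cite{HE,PR}.

\begin{lemma}\label{lem:arc}
Let $D$ be a finite acyclic digraph.
\begin{enumerate}
\item[(a)] If $D$ has a proper vertex coloring with $c\ge 2$ colors, then its edges can be colored with $2\lceil\log c\rceil$ colors so that consecutive edges get different colors.
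\item[(b)] If the edges of $D$ can be $k$-colored with no monochromatic directed path of $l$ edges, then $\chi(D)\le l^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), write the vertex colors in binary. Color an edge by the first position in which the colors of its ends differ, together with the bit of its tail in that position. For (b), assign to each vertex the vector that lists, for each color, the number of edges in a longest path of that color ending at the vertex. An edge of color $i$ strictly increases the $i$th entry.\qedwhite
\end{proof}

\subsection{Point sets that require many colors}\label{sec:lower}

We construct point sets together with some of their Delaunay-edges, which carry labels. A directed path is \emph{increasing} if the labels of its edges strictly increase. A single vertex counts as an increasing path.

\begin{definition}
A \emph{configuration} consists of a finite point set $P$, a \emph{probe} $p^*$ for each $p\in P$, and a set of directed edges $pq$ with $p,q\in P$ and $p\prec q$, each labeled by a positive integer. The probe $p^*$ is an auxiliary point with $y(p^*)=y(p)$ and $x(p^*)>x(p)$, and $P^*$ denotes the set of probes. We require that the points of $P$ have distinct $y$-coordinates, that the elements of $P\cup P^*$ have distinct $x$-coordinates, and that the following holds.
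\begin{itemize}
\item[$(\star)$] For every increasing path, from $p$ to $q$ say, the only elements of $P\cup P^*$ in $\bx(p,q^*)$ are the vertices of the path and $q^*$.
\end{itemize}
\end{definition}

By $(\star)$, every increasing path is a Delaunay-chain of $P$.

\subsubsection{Adding a label.}
Let $P$ be a configuration whose labels are at most $s$, and let $B\ge 2$ be an integer. We define a configuration $P'$ whose labels are at most $s+1$. It consists of many copies of $P$, arranged in $B$ layers, where the copies in later layers are much narrower and much taller than those in earlier layers. Next to each probe $q^*$ of a copy there will be a tiny decreasing sequence of points from later layers, and these become the new out-neighbors of $q$.

Let $x_{\max}$ be the largest $x$-coordinate in $P\cup P^*$. Fix $\varepsilon>0$ such that $\varepsilon B$ is less than every positive difference between two $x$-coordinates, or two $y$-coordinates, in $P\cup P^*$. For $w=(v,z)\in P\times[B]$ and $u\in[B]$ set
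\[
Y(w)=y(v)+\varepsilon z,\qquad
X_u(w)=\begin{cases}x(v^*)-\varepsilon z&\text{if }z>u,\\ x(v^*)-\varepsilon z+M&\text{if }z\le u,\end{cases}
\]
where $M$ is so large that all values in the second case exceed $x_{\max}$. The functions $Y$ and $X_u$ are injective, and no value of $X_u$ is the $x$-coordinate of an element of $P\cup P^*$.

The points of $P'$ are the triples $r=(a,\mathbf u,\mathbf w)$, where
\[
a\in[B],\qquad \mathbf u=(u_1,\dots,u_a)\in[B]^a,\qquad \mathbf w=(w_1,\dots,w_B),\quad w_i=(v_i,z_i)\in P\times[B],
\]
subject to $z_a=u_a$. We call $a$ the \emph{layer} of $r$. The position of $r$ is described by the two vectors
\begin{align*}
\xi(r)&=\bigl(u_1,X_{u_1}(w_1),\ \dots,\ u_{a-1},X_{u_{a-1}}(w_{a-1}),\ u_a,x(v_a),\ 0,\dots,0\bigr)\in\mathbb R^{2B},\\
\eta(r)&=\bigl(Y(w_B),Y(w_{B-1}),\dots,Y(w_1),\ -\xi(r)\bigr)\in\mathbb R^{3B}.
\end{align*}
For the probe $r^*$ we let $\eta(r^*)=\eta(r)$, and we obtain $\xi(r^*)$ from $\xi(r)$ by replacing $x(v_a)$ with $x(v_a^*)$. We place the points and the probes in the plane so that their $x$-coordinates compare as the vectors $\xi$ do lexicographically, and their $y$-coordinates compare as the vectors $\eta$ do. Each probe is then to the right of its point, at the same height. Distinct points get distinct $y$-coordinates, since $\mathbf w$ and $\xi(r)$ determine $r$. For the moment we allow equal $x$-coordinates.

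If we fix $a$, $\mathbf u$ and all $w_i$ with $i\ne a$, and let $v_a$ run over $P$, we get a set of points that we call a \emph{copy} of $P$. The copies partition $P'$. On each copy we put the edges of $P$, with their labels.

A point $r'=(a',\mathbf u',\mathbf w')$ is a \emph{visitor} of this copy if $a'>a$, the sequence $\mathbf u'$ begins with $\mathbf u$, $w_i'=w_i$ for all $i\ne a$, and $z_a'>u_a$. In this case we add an edge with label $s+1$ from the point of the copy that corresponds to $v_a'$ to the point $r'$. We call these edges \emph{new}. In other words, for each $a<a'$ with $z_a'>u_a'$, the point $r'$ has one new in-neighbor in layer $a$. It is obtained by truncating $\mathbf u'$ to length $a$ and replacing $z_a'$ with $u_a'$.

\begin{lemma}\label{lem:config}
After a small perturbation of the $x$-coordinates, $P'$ is a configuration. Moreover, $|P'|\le(B^3|P|)^B$.
\end{lemma}

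\begin{proof}
The bound on the size follows from $|P'|\le B\cdot B^B(B|P|)^B$. We will show that all edges respect $\prec$ and that $(\star)$ holds. Since rectangles are closed, both properties survive a small perturbation that makes the $x$-coordinates distinct.

We first observe that
\begin{equation}\label{eq:twins}
\text{if $r\ne r'$ have the same $\mathbf w$, then $r'$ and $r'^*$ are both above $r^*$ or both to the right of $r^*$.}
\end{equation}
By the definition of $\eta$, the one of $r,r'$ that is further left is also higher. So it is enough to check that the segments $rr^*$ and $r'r'^*$ have disjoint projections to the $x$-axis. By symmetry, let their layers satisfy $a\le a'$. If $\mathbf u'$ does not begin with $\mathbf u$, then the two segments are already separated by the first $2a-1$ entries of $\xi$. Otherwise $a<a'$, and these entries agree. As $z_a=u_a$, entry number $2a$ of $\xi(r')$ is then $X_{u_a}(w_a)>x_{\max}\ge x(v_a^*)$. This proves~\eqref{eq:twins}.

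Now fix a copy in layer $a$. Let $Q$ be the set of points and probes of $P'$ that agree with the copy in the first $2a-1$ entries of $\xi$ and in the first $B-a$ entries of $\eta$, and for which entry number $2a$ of $\xi$ is at most $x_{\max}$. These conditions define an interval in each of the two lexicographic orders. Hence a rectangle spanned by two elements of $Q$ contains no point or probe outside $Q$.

The set $Q$ consists of the copy, its visitors, and their probes. Indeed, a point or probe in a layer $a'<a$ is not in $Q$, because entry number $2a'$ of its vector $\xi$ is not a value of any $X_u$. For layers $a'\ge a$ the claim follows from the injectivity of $Y$ and $X_u$, and from the fact that $X_u(v,z)\le x_{\max}$ if and only if $z>u$.

Define $\pi\colon Q\to\mathbb R^2$ by taking entry number $2a$ of $\xi$ as the first coordinate, and entry number $B-a+1$ of $\eta$, decreased by $\varepsilon u_a$, as the second coordinate. The map $\pi$ weakly preserves the order in each coordinate. It sends the points and probes of the copy to the corresponding elements of $P\cup P^*$. It sends a visitor with $w'_a=(v,z)$, and also the probe of this visitor, to
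\[
v^z=\bigl(x(v^*)-\varepsilon z,\ y(v)+\varepsilon(z-u_a)\bigr),\qquad\text{where } z>u_a .
\]
This point is slightly to the left of $v^*$ and slightly above it. Since $v\prec v^z$, the new edges leaving the copy respect $\prec$, and so do the edges within the copy.

Consider an increasing path from $p$ to $q$ in $P$. By $(\star)$ and the choice of $\varepsilon$, the following hold.
\begin{enumerate}
\item[(i)] The only elements of $\pi(Q)$ in $\bx(p,q^*)$ are the vertices of the path and $q^*$.
\item[(ii)] For $z>u_a$, the only elements of $\pi(Q)$ that can lie in $\bx(p,q^z)$ are the vertices of the path and $q^z$.
\end{enumerate}
Indeed, an element of $P\cup P^*$ in $\bx(p,q^z)$ lies in $\bx(p,q^*)$ and is not $q^*$. If some $v^{z'}$ lies in either rectangle, then $v^*\in\bx(p,q^*)$, and so $v=q$. But $q^{z'}$ is above $q^*$, and for $z'\ne z$ it is above $q^z$ or to the right of it.

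An increasing path in $P'$ consists of an increasing path in one copy, possibly followed by one new edge. If there is no new edge, then $(\star)$ follows from (i). Suppose that the path ends with a new edge to a visitor $r$. By (ii), its rectangle contains, apart from the vertices of the path, only visitors with the same $\mathbf w$ as $r$ and their probes. By~\eqref{eq:twins}, only $r$ and $r^*$ among these lie in the rectangle.\qedwhite
\end{proof}

\subsubsection{Independent sets of the new edges.}
From a probability distribution $\mu$ on $P$ we define a distribution $\mu'$ on $P'$. Choose $u_1,\dots,u_B$ and $z_1,\dots,z_B$ uniformly from $[B]$, and $v_1,\dots,v_B$ according to $\mu$, all independently. Let $\mathbf w=((v_i,z_i))_{i\in[B]}$. For $a\in[B]$ let $r_a$ be the point in layer $a$ given by $(u_1,\dots,u_a)$ and by $\mathbf w$ with $z_a$ replaced by $u_a$. We let $\mu'$ be the distribution of $r_a$ for an independent uniform $a\in[B]$. Note that $\mu'$, conditioned on any one copy, is $\mu$.

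\begin{lemma}\label{lem:indep}
If $I\subseteq P'$ spans no new edge, then $\mu'(I)\le\sqrt{3/B}$.
\end{lemma}

\begin{proof}
Let $\theta_a=\Pr[r_a\in I]$. Let $E_a$ be the event that $r_a\in I$ and $z_a>u_a$, and let $F_a=E_a\setminus\bigcup_{i<a}E_i$.

Fix $a$ and condition on all the variables other than $u_a$ and $z_a$. The point $r_a$ does not depend on $z_a$. Let $Z\subseteq[B]$ be the set of values of $u_a$ for which $r_a\in I$. We claim that if $z_a\in Z$, then no $E_i$ with $i<a$ occurs. As these events do not depend on $u_a$, we may assume that $u_a=z_a$. Then $r_a=(a,(u_1,\dots,u_a),\mathbf w)\in I$, and $E_i$ would make $r_ir_a$ a new edge inside $I$. This proves the claim.

It follows that $F_a$ occurs whenever $u_a,z_a\in Z$ and $u_a<z_a$. Its conditional probability is therefore at least
\[
\binom{|Z|}{2}\Big/B^2\ \ge\ \frac12\left(\frac{|Z|^2}{B^2}-\frac1B\right).
\]
The expectation of $|Z|/B$ is $\theta_a$, so $\Pr[F_a]\ge\frac12(\theta_a^2-1/B)$ by convexity. The events $F_a$ are disjoint, and hence $\sum_a\theta_a^2\le 3$. By the Cauchy--Schwarz inequality, $\mu'(I)=\frac1B\sum_a\theta_a\le\sqrt{3/B}$.\qedwhite
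\end{proof}

\begin{proposition}\label{prop:path}
For all $k\ge 1$ and $m\ge 3$ there is a configuration with at most $2^{2^{O(k^2m\log m)}}$ points in which every $k$-coloring of the edges has a monochromatic increasing path on $m$ vertices.
\end{proposition}

\begin{proof}
Set $B=12m^{2k}$. Let $P_0$ consist of one point and its probe, and let $\mu_0$ be the only distribution on it. Define $P_{s+1}=P_s'$ and $\mu_{s+1}=\mu_s'$. By Lemma~\ref{lem:config} we have $B^6|P_{s+1}|\le(B^6|P_s|)^B$, so $\log|P_s|\le 6B^s\log B$. Thus $P_{2km}$ has the required size.

Consider a $k$-coloring of the edges of $P_s$ with no monochromatic increasing path on $m$ vertices. Let $\lambda_c(p)\in\{0,\dots,m-2\}$ be the largest number of edges in an increasing path of color $c$ that ends at $p$, and let $\Phi(p)=\sum_c\lambda_c(p)$. We show by induction on $s$ that, for every such coloring, the expectation of $\Phi$ under $\mu_s$ is at least $s/2$. Since $\Phi<km$, it follows that $P_{2km}$ has no such coloring.

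The case $s=0$ is trivial. Given such a coloring of $P_{s+1}$, define $\lambda_c^\circ$ and $\Phi^\circ$ in the same way but ignoring the new edges. By the induction hypothesis, applied to each copy of $P_s$, the expectation of $\Phi^\circ$ is at least $s/2$. Call $(\lambda_1^\circ(p),\dots,\lambda_k^\circ(p))$ the \emph{type} of $p$. If a new edge $qr$ of color $c$ joins two points of the same type, then $\lambda_c(r)\ge\lambda^\circ_c(q)+1=\lambda^\circ_c(r)+1$, and so $\Phi(r)\ge\Phi^\circ(r)+1$.

Therefore the points of any one type that satisfy $\Phi=\Phi^\circ$ span no new edge. There are at most $m^k$ types, so by Lemma~\ref{lem:indep} the probability that $\Phi=\Phi^\circ$ is at most $m^k\sqrt{3/B}=1/2$. At all the other points $\Phi\ge\Phi^\circ+1$. Hence the expectation of $\Phi$ is at least $(s+1)/2$.\qedwhite
\end{proof}

\begin{proof}[of Theorem~\ref{thm:ramsey}]
Take the points of the configuration in Proposition~\ref{prop:path}, without the probes. The edges of the configuration are Delaunay-edges, so every $k$-coloring of the Delaunay-edges has a monochromatic increasing path on $m$ vertices. This path is a Delaunay-chain, and its edges are the only Delaunay-edges in its bounding rectangle.\qedwhite
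\end{proof}

\subsection{Coloring digraphs with unique paths}\label{sec:abstract}

We say that an acyclic digraph has \emph{unique paths} if there is at most one directed path from any vertex to any other. In particular, it has no parallel edges. An \emph{interval} is a nonempty set of consecutive integers.

\begin{lemma}\label{lem:nested}
Let $L\ge 2$ and $N\ge 16$, and let $D$ be an acyclic digraph with unique paths and at most $N$ vertices. Suppose that each edge $e$ is assigned an interval $I(e)\subseteq[L]$, and that edges with a common head have disjoint intervals. Then the edges of $D$ can be colored with $O(\sqrt{\log L}+\log\log\log N)$ colors so that consecutive edges $e,f$ with $I(e)\subseteq I(f)$ get different colors.
\end{lemma}

\begin{proof}
Let $h=\lceil\sqrt{\log L}\,\rceil$ and $b=2^h$. By increasing $L$ we may assume that $L=b^h=2^{h^2}$. Split $[L]$ recursively into $b$ equal intervals. This gives a tree of at most $2L$ \emph{blocks}, with the root $[L]$ at depth $0$ and the singletons at depth $h$. Let $T(e)$ be the smallest block that contains $I(e)$. If $T(e)$ is not a singleton, then $I(e)$ straddles one of the $b-1$ borders between the children of $T(e)$. Hence, for each block $T$, at most $b$ edges with $T(e)=T$ enter any one vertex. Also, every in-degree is at most $L$.

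We use a palette of $7h$ colors. For each vertex $v$ and each block $T$ of depth $d$ we choose a random set $C_v(T)$ of $4h-d$ colors. The vertices are processed in a topological order, each with its own independent source of randomness. At a vertex $v$, the blocks are processed from the root down, as follows.

If $T$ is the root, let $A$ be a uniformly random set of $4h+1$ colors. Otherwise let $A$ be the set chosen at $v$ for the parent of $T$. The \emph{candidates} for $C_v(T)$ are the sets obtained by deleting one element of $A$. A candidate is \emph{forbidden} if it equals $C_u(T)$ for some edge $uv$ with $T(uv)=T$. We choose $C_v(T)$ uniformly among the candidates that are not forbidden. If there are none, we choose it uniformly among all the candidates and declare $v$ \emph{bad}.

This process has two useful properties. First, it is invariant under permutations of the palette, so each $C_u(T)$ is uniformly distributed among the sets of its size. This size is between $3h$ and $4h$, so $C_u(T)$ takes any given value with probability at most $1/\binom{7h}{3h}\le 2^{-3h}$. Second, everything that happens at a vertex $u$ is determined by the randomness of its \emph{ancestors}, by which we mean $u$ and the vertices from which $u$ can be reached. As $D$ has unique paths, distinct in-neighbors of a vertex $v$ have disjoint sets of ancestors, and none of these sets contains $v$.

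Fix $v$ and $T$. The set $A$ is determined by the randomness of $v$ and by the sets chosen at those in-neighbors $u$ for which $T(uv)\supsetneq T$. Therefore $A$ and the at most $b$ sets $C_u(T)$ with $T(uv)=T$ are mutually independent. Condition on $A$ and fix $3h$ candidates. If all of them are forbidden, then they are forbidden by $3h$ different in-neighbors. This has probability at most $(b\,2^{-3h})^{3h}=L^{-6}$. Summing over the blocks, we get
\[
\Pr[v\text{ is bad}]\le 2L^{-5}\le L^{-3}.
\]

Next we color the bad vertices greedily. Define the \emph{rank} of a vertex to be $0$ if it is not bad, and otherwise the least positive integer that is not the rank of any of its in-neighbors. The rank of a vertex is also determined by the randomness of its ancestors. Let $\rho_i$ be the maximum over all vertices $v$ of the probability that the rank of $v$ is at least $i$. Then $\rho_1,\rho_2\le L^{-3}$. A vertex of rank at least $i\ge 3$ has an in-neighbor of rank $i-1$ and another one of rank $i-2$. The ranks of two distinct in-neighbors are independent, and so
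\[
\rho_i\le L^2\rho_{i-1}\rho_{i-2}.
\]
By induction $L^2\rho_i\le 2^{-f_i}$, where $f_1=f_2=1,\ f_3=2,\dots$ are the Fibonacci numbers. Hence $N\rho_i<1$ for some $i=O(\log\log N)$. Fix an outcome in which all ranks are less than this $i$.

The ends of an edge with a bad head have different ranks. By Lemma~\ref{lem:arc}(a), we can color these edges with $O(\log\log\log N)$ additional colors so that consecutive ones differ.

For every other edge $e=uv$, the sets $C_v(T(e))$ and $C_u(T(e))$ are distinct and have the same size. We give $e$ a color from $C_v(T(e))\setminus C_u(T(e))$. Suppose that $e=uv$ and $f=vw$ are two such edges and $I(e)\subseteq I(f)$. Then $T(e)\subseteq T(f)$, so the color of $e$ lies in $C_v(T(e))\subseteq C_v(T(f))$, whereas the color of $f$ lies outside $C_v(T(f))$.\qedwhite
\end{proof}

\subsection{Coloring Delaunay-edges with few colors}\label{sec:upper}

Let $S$ be a set of $n\ge 4$ points. An \emph{ascending edge} is a Delaunay-edge $pq$ with $p\prec q$, directed from $p$ to $q$. The in-neighbors of a point along ascending edges form a decreasing sequence, that is, of any two of them the left one is higher. The same is true for its out-neighbors.

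Let $J$ be the digraph whose vertices are the ascending edges, with an \emph{arc} $pq\to qr$ whenever $p,q,r$ is a Delaunay-chain. Our goal is the following.

\begin{proposition}\label{prop:J}
$\chi(J)=O(\sqrt{\log\log n})$.
\end{proposition}

We partition the ascending edges in two ways, each time into a constant number of classes. The first partition provides the unique paths required in Lemma~\ref{lem:nested}, and the second provides the intervals.

\subsubsection{Obtaining unique paths.}
A \emph{splitting} of a set $E$ of ascending edges is a digraph with edge set $E$, obtained by replacing each point with one or more vertices and distributing its edges among them, such that any $e,f\in E$ with $e\to f$ remain consecutive. A splitting is acyclic, and has at most $n^2$ vertices once isolated vertices are discarded.

\begin{lemma}\label{lem:split}
The ascending edges can be partitioned into eight classes, each of which has a splitting with unique paths.
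\end{lemma}

\begin{proof}
Call a pair of ascending edges $pq,qr$ \emph{NW-free} if $[x(p),x(q)]\times[y(q),y(r)]$ contains no point of $S$ other than $q$. Call it \emph{SE-free} if the same holds for $[x(q),x(r)]\times[y(p),y(q)]$. Then $pq\to qr$ if and only if the pair is both NW-free and SE-free.

Fix a point $q$. List its in-neighbors $p_1,p_2,\dots$ from right to left and its out-neighbors $r_1,\dots,r_g$ from left to right. As $i$ grows, the first rectangle above grows and the second shrinks for $p=p_i$. As $j$ grows, the first shrinks and the second grows for $r=r_j$. Hence there are nondecreasing sequences $\alpha_i\in\{1,\dots,g+1\}$ and $\beta_i\in\{0,\dots,g\}$ such that the pair $p_iq,qr_j$ is NW-free if and only if $j\ge\alpha_i$, and SE-free if and only if $j\le\beta_i$.

Call $i$ \emph{active} if $\alpha_i\le\beta_i$. Set $j_0=0$. For $l=1,2,\dots$, as long as possible, let $i_l$ be the first active index with $\alpha_{i_l}>j_{l-1}$, and set $j_l=\beta_{i_l}$. For the first $l$ for which there is no such index, set $i_l=j_l=\infty$ and stop. Define
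\[
\hd(p_iq)=l\ \text{ if $i$ is active and } i_l\le i<i_{l+1},\qquad\qquad
\tl(qr_j)=l\ \text{ if } j_{l-1}<j\le j_l,
\]
and let $\hd(p_iq)=-1$ if $i$ is not active. If $\hd(p_iq)=l\ge 1$, then
\[
j_{l-1}<\alpha_i\le j_l\le\beta_i\le j_{l+1}.
\]
Doing this at every point defines $\hd(e)$ and $\tl(e)$ for every ascending edge $e$. By the last inequalities, all ascending edges $e=pq$ and $f=qr$ satisfy the following.
\begin{itemize}
\item If $e\to f$, then $\tl(f)-\hd(e)\in\{0,1\}$.
\item If $\tl(f)=\hd(e)$, then the pair $e,f$ is SE-free.
\item If $\tl(f)=\hd(e)+1$, then the pair $e,f$ is NW-free.
\end{itemize}

Partition the ascending edges into four classes by the parities of $\hd$ and $\tl$. Fix a class, and let $\sigma\in\{0,1\}$ be the parity of $\tl-\hd$ in it. Let $D$ be the digraph in which each edge $e=pq$ of the class goes from the vertex $(p,\tl(e))$ to the vertex $(q,\hd(e)+\sigma)$. By the first property, $D$ is a splitting. All consecutive pairs of $D$ are SE-free if $\sigma=0$, and all are NW-free if $\sigma=1$. Reflection in the line $y=x$ exchanges these two conditions, so we may assume the former. We speak of the position of a vertex of $D$, meaning that of its point.

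At each vertex of $D$ that has outgoing edges, remove the one whose head is rightmost. The removed edges form a digraph with out-degrees at most one, which has unique paths. It remains to show that the digraph $D'$ of the other edges has unique paths too.

For a vertex $v$, let $\omega(v)$ be the largest $x$-coordinate among $v$ and its out-neighbors in $D$. Let $qr$ and $qr'$ be edges of $D$ that leave the same vertex, with $x(r)<x(r')$. Then $y(q)<y(r')<y(r)$. If an edge $rs$ follows $qr$ in $D$, then $r'\notin[x(r),x(s)]\times[y(q),y(r)]$, and so $x(s)<x(r')$. It follows that
\[
\omega(r)<x(r')\le\omega(q).
\]
Every edge $qr$ of $D'$ has such a companion $qr'$ in $D$, so $\omega$ decreases along the edges of $D'$. Now suppose that two directed paths in $D'$ diverge along edges $qr$ and $qr'$ with $x(r)<x(r')$. From then on, the $x$-coordinates on the first path are at most $\omega(r)<x(r')$, and those on the second are at least $x(r')$. Hence the paths cannot meet again.\qedwhite
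\end{proof}

\subsubsection{Obtaining nested intervals.}
Let $L=\lceil\log n\rceil$.

\begin{lemma}\label{lem:intervals}
The ascending edges can be partitioned into twelve classes, each of which is either independent in $J$, or admits intervals $I(e)\subseteq[L]$ for which one of the following holds within the class.
\begin{enumerate}
\item[(a)] Edges with a common head have disjoint intervals, and $e\to f$ implies $I(e)\subseteq I(f)$.
\item[(b)] Edges with a common tail have disjoint intervals, and $e\to f$ implies $I(f)\subseteq I(e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Number the points $0,\dots,n-1$ from left to right. For $p\ne q$, let $\delta(p,q)\in[L]$ be the highest binary position in which their numbers differ. If $p,q,r$ appear in this order from left to right, then
\begin{equation}\label{eq:delta}
\delta(p,r)=\max\{\delta(p,q),\delta(q,r)\}\qquad\text{and}\qquad\delta(p,q)\ne\delta(q,r).
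\end{equation}
For an ascending edge $e=pq$, let $e^-$ be the leftmost point $o$ with $op\to pq$, or $e^-=p$ if there is none. Let $e^+$ be the rightmost point $r$ with $pq\to qr$, or $e^+=q$ if there is none. Set
\[
\ell^-(e)=\delta(e^-,q),\qquad \ell^+(e)=\delta(p,e^+).
\]

Let $e=pq$ and $e'=p'q$ be ascending edges with $p'$ to the left of $p$. Then $y(p)<y(p')<y(q)$ and $p'\notin\bx(e^-,q)$, so $e^-$ is to the right of $p'$. Symmetrically, if $f=qr$ and $f'=qr'$ are ascending edges with $r'$ to the right of $r$, then $f^+$ is to the left of $r'$. In these two situations~\eqref{eq:delta} gives, respectively,
\begin{equation}\label{eq:disjoint}
\ell^-(e)\le\delta(p',q)\le\ell^+(e')\qquad\text{and}\qquad\ell^+(f)\le\delta(q,r')\le\ell^-(f').
\end{equation}

Call an arc from $e=pq$ to $f=qr$ \emph{extreme} if $p=f^-$ or $r=e^+$. At most one arc of the first kind enters each vertex of $J$, and at most one of the second kind leaves it. Since $J$ is acyclic, the arcs of each kind form a forest. So the ascending edges can be partitioned into four classes that span no extreme arc. For an arc $e\to f$ that is not extreme, we can apply the previous paragraph with $p'=f^-$ and $r'=e^+$. We see that $e^-$ is to the right of $f^-$ and that $f^+$ is to the left of $e^+$. Therefore
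\begin{equation}\label{eq:nested}
\ell^-(e)\le\ell^-(f)\qquad\text{and}\qquad\ell^+(f)\le\ell^+(e).
\end{equation}

Divide each of the four classes into three, according to the sign of $\ell^--\ell^+$. If the sign is positive, let $I(e)=\{\ell^+(e)+1,\dots,\ell^-(e)\}$. Then (a) follows from~\eqref{eq:disjoint} and~\eqref{eq:nested}. If it is negative, let $I(e)=\{\ell^-(e)+1,\dots,\ell^+(e)\}$, and (b) follows in the same way.

Finally, if $\ell^-(e)=\ell^+(e)$ for $e=pq$, then both are equal to $\delta(p,q)$. Otherwise we would have $\delta(e^-,p)=\ell^-(e)=\delta(p,e^+)$, contrary to~\eqref{eq:delta}. An arc between two such edges $e=pq$ and $f=qr$ would give $\delta(q,r)\le\ell^+(e)=\delta(p,q)\le\ell^-(f)=\delta(q,r)$, again contrary to~\eqref{eq:delta}. So these edges are independent in $J$.\qedwhite
\end{proof}

\begin{proof}[of Proposition~\ref{prop:J}]
Take the common refinement of the partitions in Lemmas~\ref{lem:split} and~\ref{lem:intervals}, and use a separate palette for each class. An independent class needs one color. In case (a) of Lemma~\ref{lem:intervals}, apply Lemma~\ref{lem:nested} with $N=n^2$ to the splitting from Lemma~\ref{lem:split}, restricted to the class. In case (b), do the same after reversing all edges. Each class is colored properly with $O(\sqrt{\log L}+\log\log\log n)=O(\sqrt{\log\log n})$ colors.\qedwhite
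\end{proof}

\begin{proof}[of Theorem~\ref{thm:edges}]
The lower bound follows from Theorem~\ref{thm:ramsey}. For the upper bound, color the ascending edges by Proposition~\ref{prop:J}. The other Delaunay-edges become ascending after a reflection in the $x$-axis, and we color them in the same way with a second palette.

Let $p,q,r$ be the three leftmost points in a rectangle, from left to right. Cutting the rectangle by vertical lines shows that $\{p,q\}$, $\{q,r\}$ and $\{p,q,r\}$ are Delaunay-hyperedges. Either the two edges use different palettes, or $p,q,r$ is a Delaunay-chain of $S$ or of its reflection. In both cases the two edges have different colors.\qedwhite
\end{proof}

\paragraph{Remark.}
General position is not needed in Theorem~\ref{thm:edges}. Color the horizontal Delaunay-edges with two extra colors, alternately along each line, and the vertical ones with two more. The other Delaunay-edges survive a small perturbation into general position, and we color them as in the perturbed set. This takes care of the rectangles whose points are in general position, and of those whose points lie on one axis-parallel line. Any other rectangle contains, say, a horizontal Delaunay-edge and a point off its line. Among the pairs of its points with exactly one point on that line, a pair with an inclusion-minimal bounding rectangle is a Delaunay-edge, and it is not horizontal.

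\section{Coloring \texorpdfstring{$t$}{t}-Delaunay-hyperedges}\label{sec:hyper}

Each further point in the colored sets costs one logarithm. For the lower bound it is essential that in a configuration the increasing paths of \emph{every} length are Delaunay-chains.

\begin{proof}[of Theorem~\ref{thm:hyper}]
We begin with the upper bound, for which we may assume that $m=t+1$. For $j\ge 2$, let $J_j$ be the digraph whose vertices are the Delaunay-chains of $j$ points, and in which each Delaunay-chain of $j+1$ points is an edge from its first $j$ points to its last $j$ points. Thus $J_2=J$. The vertices of $J_{j+1}$ are the edges of $J_j$, and adjacent vertices of $J_{j+1}$ are consecutive edges of $J_j$. By Proposition~\ref{prop:J} and $t-2$ applications of Lemma~\ref{lem:arc}(a), we get $\chi(J_t)=O(\log^{(t)}n)$.

Read the points of a $t$-Delaunay-hyperedge from left to right, and record for each of the $t-1$ steps whether it goes up or down. If all steps go up, color the hyperedge according to a proper coloring of $J_t$. If all go down, do the same for the reflected set with a second palette. Otherwise use the recorded word as the color, which adds fewer than $2^{t-1}$ colors.

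Among the $t+1$ leftmost points in a rectangle, the first $t$ and the last $t$ are Delaunay-hyperedges. If their words differ, then so do their colors. If their words agree, then all $t$ steps go in the same direction. In that case the two hyperedges are adjacent in $J_t$ or in its reflected version, and again their colors differ.

\smallskip
For the lower bound, apply Proposition~\ref{prop:path} to paths on three vertices. For large $n$ it gives an integer $K=\Omega(\sqrt{\log\log n})$ and a configuration $P$ with at most $n$ points, in which every $K$-coloring of the edges has a monochromatic increasing path on three vertices. For $j\ge 2$, define $D_j$ like $J_j$, but with the increasing paths of $P$ in place of the Delaunay-chains. Then $\chi(D_2)>K$.

Whether a path is increasing depends only on its pairs of consecutive edges. Hence, for $j\ge 2$, the directed paths of $l$ edges in $D_j$ correspond exactly to the increasing paths on $j+l$ vertices in $P$. In particular, a proper coloring of $D_{j+1}$ is an edge coloring of $D_j$ with no monochromatic directed path of two edges. By Lemma~\ref{lem:arc}(b) we have $\chi(D_{j+1})\ge\log\chi(D_j)$, and therefore $\chi(D_{t-1})\ge\log^{(t-3)}K$, where $\log^{(0)}K=K$.

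Suppose that the $t$-Delaunay-hyperedges of $P$ are $k$-colored so that each rectangle with at least $m$ points contains two colors. This colors the edges of $D_{t-1}$. A monochromatic directed path of $m-t+1$ edges in $D_{t-1}$ would be a Delaunay-chain of $m$ points in which all $t$-Delaunay-hyperedges have the same color. So there is no such path, and Lemma~\ref{lem:arc}(b) gives $\chi(D_{t-1})\le m^k$. We conclude that $k\ge(\log^{(t-2)}K)/\log m=\Omega(\log^{(t)}n)$.\qedwhite
\end{proof}

\section{Discussion}

We have determined the order of $\chi_{t,m}(n)$ for all fixed $m>t\ge 2$, and it does not depend on $m$. Our upper bound does not extend to the coloring of points. The proof of Lemma~\ref{lem:split} splits a point into many vertices that are treated separately, which is harmless when edges are colored but not when the point itself needs a single color. It would be interesting to know whether the $O(\log n)$ bound of~\cite{AP} on $\chi_{1,m}(n)$ can be improved when $m$ is a large constant.

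For axis-parallel boxes in a fixed dimension $d\ge 3$ our lower bounds remain valid, since a planar point set can be placed in a coordinate plane. Both partitions in Section~\ref{sec:upper}, however, use that the neighbors of a point form monotone sequences. How many colors do the Delaunay-edges of boxes require in $\mathbb R^3$?

Finally, one may fix the number of colors and let $m$ grow with $n$. By Theorem~\ref{thm:ramsey}, any constant number of colors for the Delaunay-edges requires $m=\Omega(\log\log n/\log\log\log n)$. We do not know whether this bound is tight.

\begin{thebibliography}{99}

\bibitem{AKP} Ackerman, E., Keszegh, B., P\'alv\"olgyi, D.: Coloring Delaunay-edges and their generalizations. arXiv:1806.03931 (2018)

\bibitem{AP} Ackerman, E., Pinchasi, R.: On coloring points with respect to rectangles. J. Combin. Theory Ser. A \textbf{120}, 811--815 (2013)

\bibitem{Biniaz} Biniaz, A., De Carufel, J.-L., Maheshwari, A., Smid, M., Smorodinsky, S., Stojakovi\'c, M.: Polychromatic coloring of tuples in hypergraphs. arXiv:2503.22449 (2025)

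\bibitem{CPST} Chen, X., Pach, J., Szegedy, M., Tardos, G.: Delaunay graphs of point sets in the plane with respect to axis-parallel rectangles. Random Structures Algorithms \textbf{34}, 11--23 (2009)

\bibitem{Damasdi} Dam\'asdi, G.: Coloring questions on axis-parallel rectangles and arithmetic progressions. arXiv:2602.18235 (2026)

\bibitem{survey} Dam\'asdi, G., Keszegh, B., Pach, J., P\'alv\"olgyi, D., T\'oth, G.: Coloring geometric hypergraphs: a survey. arXiv:2512.09509 (2025)

\bibitem{HE} Harner, C.C., Entringer, R.C.: Arc colorings of digraphs. J. Combin. Theory Ser. B \textbf{13}, 219--225 (1972)

\bibitem{Keller} Keller, C.: Subpolynomial coloring of rectangle Delaunay graphs. arXiv:2612.09149 (2026)

\bibitem{KN} K\v r\'\i\v z, I., Ne\v set\v ril, J.: Chromatic number of Hasse diagrams, eyebrows and dimension. Order \textbf{8}, 41--48 (1991)

\bibitem{PT} Pach, J., Tomon, I.: Coloring Hasse diagrams and disjointness graphs of curves. arXiv:1908.08250 (2019)

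\bibitem{Pawlik} Pawlik, A., Kozik, J., Krawczyk, T., Laso\'n, M., Micek, P., Trotter, W.T., Walczak, B.: Triangle-free intersection graphs of line segments with large chromatic number. J. Combin. Theory Ser. B \textbf{105}, 6--10 (2014)

\bibitem{PR} Poljak, S., R\"odl, V.: On the arc-chromatic number of a digraph. J. Combin. Theory Ser. B \textbf{31}, 190--198 (1981)

\bibitem{Smorodinsky} Smorodinsky, S.: Improved bounds on polychromatic colorings of $t$-tuples. arXiv:2611.37720 (2026)

\bibitem{Tomon} Tomon, I.: Box-Delaunay graphs of large chromatic number. arXiv:2609.01439 (2026)

\bibitem{Vocking} V\"ocking, B.: How asymmetry helps load balancing. J. ACM \textbf{50}, 568--589 (2003)

\bibitem{Zykov} Zykov, A.A.: On some properties of linear complexes (in Russian). Mat. Sbornik \textbf{24}(66), 163--188 (1949)

\end{thebibliography}

\end{document}
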